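\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{A quadratic distance theorem for a suitable norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the three gap theorem, a Kronecker sequence on the circle has at most three nearest-neighbour distances. On a two-dimensional torus the maximum is five, whatever the norm. In dimension $d$, the known upper bounds are all exponential in $d$. We prove that there is a norm on $\R^d$ for which every Kronecker sequence, modulo every full-rank lattice, has at most $Cd^2$ nearest-neighbour distances, where $C$ is an absolute constant. The bound holds on an open set of norms, and its order cannot be lowered on any open set. Moreover, every norm is within a factor $1+\eps$ of a norm with $O(\eps^{-1}d^2\log^3(d/\eps))$ distances. The classical norms behave differently: every $\ell_p$-norm admits $e^{c\sqrt d}$ distances, and the maximum norm admits exactly $2^d+1$, which solves a problem of Haynes and Ramirez. The upper bounds are obtained from a random perturbation of the norm and a large deviation estimate for the records of a Gaussian sequence.
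\end{abstract}

\section{Introduction}

Let $L\subset\R^d$ be a full-rank lattice and let $\alpha\in\R^d$. The points $n\alpha+L$, $n\geq1$, form a \emph{Kronecker sequence} on the torus $\R^d/L$. For $d=1$, the three gap theorem says that the first $N$ of them cut the circle into arcs of at most three lengths. In higher dimensions one fixes a norm $\|\cdot\|$ and replaces gaps by nearest-neighbour distances. With the convention of Haynes and Marklof~\cite{HM}, these are
\[
 \delta_{n,N}=\min\bigl\{\|(m-n)\alpha+\ell\|:\ 1\leq m\leq N,\ \ell\in L,\ (m-n)\alpha+\ell\neq0\bigr\}.
\]
We put
\[
 g_N^{\|\cdot\|}(\alpha,L)=\#\{\delta_{n,N}:1\leq n\leq N\},
 \qquad
 G(\|\cdot\|)=\sup_{L,\alpha,N}g_N^{\|\cdot\|}(\alpha,L).
\]
Throughout, $d\geq2$, and $|\cdot|$ denotes the Euclidean norm. The letters $c,C,C_0,C_1,\ldots$ denote positive absolute constants. The set of norms on $\R^d$ carries the topology of uniform convergence on the Euclidean unit sphere.

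In the plane the problem is solved. Haynes and Marklof~\cite{HM} showed that $G=5$ for the Euclidean norm, and Mironov and Musin~\cite{MM} showed that $G=5$ for every norm. In dimension $d$, Biringer and Schmidt~\cite{BS} obtained the Euclidean bound $3^d+1$. Haynes and Marklof improved it to one more than the kissing number, which is at most $2^{(0.402+o(1))d}$. Shulga~\cite{Shulga} proved the bound $2^d+1$ for inner-product norms; by an example of Dettmann~\cite{Dettmann}, it is sharp for $d=3$. For the maximum norm, Haynes and Ramirez~\cite{HR} proved $G\leq2^d+1$, with equality for $d\leq3$. They expected this bound to be too large for $d\geq4$ and asked for the optimal one. Dettmann gave the lower bound $2^{d-1}+1$. For general norms, exponential bounds follow from packing arguments~\cite{Shutov,Zorin}, and from the work of Lagarias~\cite{Lagarias} on best approximations together with an observation of Chevallier~\cite{Chevallier}.

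To our knowledge, no subexponential upper bound was known for any sequence of norms. Our main result gives a quadratic one.

\begin{theorem}\label{thm:main}
For every $d\geq2$ there is a norm $\|\cdot\|$ on $\R^d$ such that
\[
 g_N^{\|\cdot\|}(\alpha,L)\leq Cd^2
\]
for every full-rank lattice $L$, every $\alpha\in\R^d$ and every $N$. The norm can be chosen so that $|x|\leq\|x\|\leq(1+d^{-1/2})|x|$, and so that the same bound holds for all norms in a neighbourhood of it.
\end{theorem}

No open set of norms satisfies a bound of smaller order.

\begin{theorem}\label{thm:sharp}
The norms on $\R^d$ with $G\geq1+d(d+1)/3$ form an open dense set. Every norm on $\R^d$ satisfies $G\geq d+1$.
\end{theorem}

Norms with few distances are not confined to the vicinity of the Euclidean norm.

\begin{theorem}\label{thm:near}
For every norm $\|\cdot\|$ on $\R^d$ and every $0<\eps\leq1$ there is a norm $\|\cdot\|_*$ with $\|x\|\leq\|x\|_*\leq(1+\eps)\|x\|$ and
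\[
 G(\|\cdot\|_*)\leq C\eps^{-1}d^2\log^3(d/\eps).
\]
\end{theorem}

The perturbation cannot be dispensed with, since none of the $\ell_p$-norms satisfies a polynomial bound.

\begin{theorem}\label{thm:classical}
For every $d\geq2$,
\[
 G(\ell_\infty^d)=2^d+1
 \qquad\text{and}\qquad
 G(\ell_p^d)>4^{\lfloor\sqrt d/6\rfloor}\quad(1\leq p<\infty).
\]
\end{theorem}

Thus the independence of the norm found in~\cite{MM} fails very strongly in high dimensions. The maximum norm has $2^d+1$ distances, while a norm within one percent of it has $O(d^2\log^3d)$.

Theorem~\ref{thm:main} also bears on the problem studied in~\cite{Lagarias}. Suppose that $\alpha\notin\mathbb QL$, and let $q_1<q_2<\cdots$ be the integers at which the distance from $q\alpha$ to $L$ reaches a new minimum. Lagarias proved that $q_{n+2^{d+1}}\geq2q_{n+1}+q_n$ for every norm. For the norm of Theorem~\ref{thm:main}, Lemma~\ref{lem:drops} below, applied with $N=2q_n+1$, gives
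\[
 q_{n+\lceil Cd^2\rceil}>2q_n\quad\text{for all large }n,
 \qquad\text{and hence}\qquad
 \liminf_{n\to\infty}q_n^{1/n}\geq1+\frac c{d^2}.
\]

Our results leave two gaps. The quadratic lower bound is proved for an open dense set of norms, not for every norm. We also do not determine whether $G(\ell_2^d)$ grows exponentially.

Theorem~\ref{thm:main} is in the spirit of two results on typical norms. Gruber~\cite{Gruber} showed that in a densest lattice packing of a typical convex body each translate has at most $2d^2$ neighbours, and Alon, Buci\'c and Sauermann~\cite{ABS} showed that typical norms have few unit distances. Those results limit the number of \emph{equalities} between distances and hold for most norms in the sense of Baire category. Here we must exclude long chains of \emph{strict inequalities}. Such chains survive small perturbations, so the norms with a given upper bound on $G$ form a closed set. This set cannot be residual unless it contains every norm.

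We therefore use a random perturbation of a definite size. The number of distances is one more than the number of record minima in a sequence of norms of lattice vectors. These vectors are well separated, so a Gaussian perturbation can change their norms almost independently. We show that $K$ approximate records then occur with probability at most $(CH/K)^K$, where $H=d^{3/2}\log^{3}K$ in the case of Theorem~\ref{thm:main}. On the other hand, all triples $(L,\alpha,N)$ are described, to the accuracy we need, by $K^{Cd^2}$ fixed sequences of vectors. A union bound finishes the proof. Records under random noise have been studied in smoothed analysis~\cite{Damerow,BV,MO}, and our shifting argument is related to the isolation arguments used there. The union bound, however, requires a tail estimate of the specific form above, which we prove directly.

The lower bounds come from lattice cosets with many short vectors. For Theorem~\ref{thm:sharp} we use a theorem of Swinnerton-Dyer~\cite{SD}, and for finite $p$ in Theorem~\ref{thm:classical} we use Craig's lattices.

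\section{Records and auxiliary lemmas}\label{sec:records}

We begin with the standard reduction to best approximations; see~\cite{Chevallier,HM,Shulga}. Set
\[
 \Lambda(L,\alpha)=\{(q,q\alpha+\ell):q\in\Z,\ \ell\in L\}\subset\R\times\R^d,
\]
and for $j\geq0$ let
\[
 D_j=\min\{\|v\|:(q,v)\in\Lambda(L,\alpha),\ 0\leq q\leq j,\ v\neq0\}.
\]
We call $j\geq1$ a \emph{drop} if $D_j<D_{j-1}$. The \emph{window} is the set of integers $j$ with $\lfloor N/2\rfloor<j\leq N-1$.

\begin{lemma}\label{lem:drops}
The number $g_N^{\|\cdot\|}(\alpha,L)-1$ equals the number of drops in the window.
\end{lemma}

\begin{proof}
Since the norm is even, $\delta_{n,N}=D_{\max\{n-1,N-n\}}$. For $1\leq n\leq N$, the subscript takes exactly the values from $\lfloor N/2\rfloor$ to $N-1$. The sequence $D_j$ is nonincreasing.
\end{proof}

Let $Y_1,\ldots,Y_m$ be real numbers and let $\eta\geq0$. An index $j$ is an \emph{$\eta$-record} if
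\[
 Y_j\leq\min_{i\leq j}Y_i+\eta.
\]
The next lemma is the main probabilistic tool. The vector $h_i$ in it is a direction in which $Y_i$ can be moved while the other terms stay almost fixed. The estimate does not depend on the length $m$ of the sequence.

\begin{lemma}[Record lemma]\label{lem:record}
Let $K\geq4$ be an integer, let $\eta=1/K$, and let $1\leq H\leq K$. Let $T$ be a standard Gaussian vector in a finite-dimensional Euclidean space $\mathcal H$, and put
\[
 Y_i(T)=a_i+\ip{T}{z_i},\qquad 1\leq i\leq m,
\]
where $a_i\in\R$ and $z_i\in\mathcal H$. Suppose that $h_1,\ldots,h_m\in\mathcal H$ satisfy, for all $i\neq j$,
\begin{equation}\label{eq:dual}
 \ip{h_i}{z_i}=1,\qquad |\ip{h_i}{z_j}|\leq K^{-3},\qquad
 |h_i|\leq H,\qquad |\ip{h_i}{h_j}|\leq H^2/K.
\end{equation}
Let $E$ be the event that $0\leq Y_i\leq2$ and $|\ip{T}{h_i}|\leq H$ for all $i$, and that the sequence $(Y_i)$ has at least $K$ $\eta$-records. Then
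\[
 \Prob(E)\leq\left(\frac{64e^{20}H}{K}\right)^{K}.
\]
\end{lemma}

\begin{proof}
We push the records down in many different ways and show that the resulting translates of $E$ overlap very little.

For $I=(i_1<\cdots<i_K)$, let $E_I$ be the part of $E$ on which the first $K$ $\eta$-records are $i_1,\ldots,i_K$. Put $n=\lfloor K/H\rfloor$, so that $K/(2H)\leq n\leq K$, and let
\[
 \Sigma=\{(n+3)\eta,(n+4)\eta,\ldots,(2n+2)\eta\}^K.
\]
This set has $n^K$ elements. Each coordinate of an element is at most $4n\eta\leq4/H$. For $s\in\Sigma$ set
\[
 w(I,s)=\sum_{a=1}^Ks_ah_{i_a}.
\]
For $T\in E_I$ and $w=w(I,s)$, our assumptions give $|\ip Tw|\leq4K$ and $|w|^2\leq32K$. The Gaussian density at $T-w$ is $\exp(\ip Tw-|w|^2/2)$ times the density at $T$. Hence
\begin{equation}\label{eq:translate}
 \Prob\bigl(E_I-w(I,s)\bigr)\geq e^{-20K}\,\Prob(E_I).
\end{equation}

We claim that each point $T'\in\mathcal H$ lies in at most $32^K$ of the sets $E_I-w(I,s)$. Suppose that $T'=T-w(I,s)$ with $T\in E_I$. Write $Y_j=Y_j(T)$ and $Y_j'=Y_j(T')$, and let
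\[
 \mu_j=\min_{i\leq j}Y_i,\qquad \mu_j'=\min_{i\leq j}Y_i'.
\]
By \eqref{eq:dual} and the inequality $K\cdot4n\eta\cdot K^{-3}\leq\eta$,
\begin{equation}\label{eq:shift}
 |Y'_{i_a}-Y_{i_a}+s_a|\leq\eta\quad(1\leq a\leq K),
 \qquad |Y_j'-Y_j|\leq\eta\quad(j\notin I).
\end{equation}

We first show that $T'$ determines $I$. Let $j\leq i_K$. An index at which $\mu_j$ is attained is an $\eta$-record, so it belongs to $I$. Therefore \eqref{eq:shift} gives
\[
 \mu_j-(2n+3)\eta\leq\mu_j'\leq\mu_j-(n+2)\eta.
\]
If $j\in I$, then $Y_j\leq\mu_j+\eta$, and so
\[
 Y_j'\leq\mu_j-(n+1)\eta\leq\mu_j'+(n+2)\eta.
\]
If $j\notin I$, then $Y_j>\mu_j+\eta$, and so
\[
 Y_j'>\mu_j\geq\mu_j'+(n+2)\eta.
\]
Thus $I$ consists of the first $K$ $(n+2)\eta$-records of the sequence $(Y_j')$.

Next we count the possibilities for $s$. The integers $u_a=\lfloor\mu_{i_a}/\eta\rfloor$ form a nonincreasing sequence in $\{0,\ldots,2K\}$. There are $\binom{3K}{K}\leq8^K$ such sequences. Since $Y_{i_a}\in[u_a\eta,(u_a+2)\eta)$, it follows from \eqref{eq:shift} that $T'$ and $u_a$ confine $s_a$ to a half-open interval of length $4\eta$. This leaves at most four values for each $s_a$, and the claim follows.

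Summing \eqref{eq:translate} over all $I$ and $s$, we obtain $n^Ke^{-20K}\Prob(E)\leq32^K$. As $n\geq K/(2H)$, this proves the lemma.
\end{proof}

We now construct the perturbation. Fix an integer $J\geq1$ and put
\[
 \mathcal K=\{2,4,8,\ldots,2^J\},\qquad
 \mathcal H=\bigoplus_{k\in\mathcal K}(\R^d)^{\otimes k}.
\]
We regard each tensor power as a subspace of $\mathcal H$. For $T\in\mathcal H$ and a Euclidean unit vector $\theta$, let
\[
 f_T(\theta)=\sum_{k\in\mathcal K}\frac1k\ip{T}{\theta^{\otimes k}}.
\]

\begin{lemma}\label{lem:convex}
There is an absolute constant $C_0\geq1$ with the following property. Let $R=C_0\sqrt{dJ}$, and let $T$ be a standard Gaussian vector in $\mathcal H$. On an event $\Omega$ of probability at least $1/2$, both of the following hold.
\begin{enumerate}
\item $|\ip{T}{\theta^{\otimes k}}|\leq R$ for all $k\in\mathcal K$ and all unit vectors $\theta$.
\item The function
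\[
 F_T(x)=|x|\left(\frac12+\frac{f_T(x/|x|)}{4JR}\right),\qquad F_T(0)=0,
\]
is even and convex, and $0\leq F_T(x)\leq|x|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an orthonormal pair $\theta,u$ and $k\in\mathcal K$, set
\[
 \xi_k(\theta,u)=\frac1k\,\frac{d^2}{dt^2}\Big|_{t=0}(\theta\cos t+u\sin t)^{\otimes k}
 =-\theta^{\otimes k}+\frac2k\sum_{i<j}\zeta_{ij}.
\]
Here $\zeta_{ij}$ is the elementary tensor with $u$ in positions $i,j$ and $\theta$ elsewhere. The tensors on the right are orthonormal, so $|\xi_k|^2=1+2(k-1)/k\leq3$. Both $\theta^{\otimes k}$ and $\xi_k(\theta,u)$ are $k^2$-Lipschitz with respect to the metric $\max\{|\theta-\theta'|,|u-u'|\}$.

Let $\Xi\subset\mathcal H$ consist of all the vectors $\pm\theta^{\otimes k}$ and $\pm\xi_k(\theta,u)$. It has diameter at most $4$. For $0<\delta\leq4$, it is covered by
\[
 \mathcal N(\delta)\leq4J\,(3\cdot4^J/\delta)^{2d}
\]
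balls of radius $\delta$. Dudley's inequality \cite[Theorem~8.1.3]{Vershynin} gives
\[
 \mathbb E\sup_{\xi\in\Xi}\ip T\xi\leq C\int_0^4\sqrt{\log\mathcal N(\delta)}\,d\delta\leq \frac{C_0}2\sqrt{dJ}
\]
for a suitable $C_0$. Let $\Omega$ be the event that this supremum is at most $R$. By Markov's inequality, $\Prob(\Omega)\geq1/2$. The first assertion holds on $\Omega$ by definition.

On $\Omega$ we have $|f_T|\leq R$, and $|f_T''|\leq JR$ along every great circle parametrised by arc length. In polar coordinates on any two-dimensional subspace, $F_T$ therefore has the form $r\rho(t)$, where
\[
 0\leq\rho\leq1,\qquad \rho+\rho''\geq\frac12-\frac{R+JR}{4JR}\geq0.
\]
The Hessian of $r\rho(t)$ has eigenvalues $0$ and $(\rho+\rho'')/r$. Hence $F_T$ is convex on every line that misses the origin, and by continuity on every line. It is even because every $k\in\mathcal K$ is even.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:near}}

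Both theorems are special cases of the following statement.

\begin{proposition}\label{prop:general}
There is an absolute constant $C_*\geq1$ with the following property. Let $\|\cdot\|$ be a norm on $\R^d$ with $|x|\leq\|x\|\leq b|x|$. Let $0<\eps\leq1/100$, let $K\geq3$ be an integer, and put
\[
 H_*=C_*\eps^{-1}db^2\log^3K.
\]
Suppose that
\begin{equation}\label{eq:condition}
 K\log(K/H_*)\geq C_*d^2\log K.
\end{equation}
Then there is a norm $\|\cdot\|_*$ with $\|x\|\leq\|x\|_*\leq(1+\eps)\|x\|$ such that $G(\|\cdot\|')\leq2K$ for every norm $\|\cdot\|'$ satisfying
\begin{equation}\label{eq:nbhd}
 \bigl|\|x\|'-\|x\|_*\bigr|\leq\frac{\|x\|}{10K}\qquad(x\in\R^d).
\end{equation}
\end{proposition}

Condition \eqref{eq:condition} implies $K>H_*\geq100db^2$. In particular, $K\geq\max\{100,d,4b\}$. We fix $\|\cdot\|$ and $K$, and write $\eta=1/K$.

The proof has two parts. We first replace the family of all Kronecker sequences by a finite family of sequences of vectors that is fixed before the perturbation is chosen. We then apply the record lemma to each member of this family.

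\subsection{Reduction to finitely many patterns}

For $y\neq0$, write $\hat y=y/\|y\|$. A \emph{pattern} is a finite sequence $y_1,\ldots,y_m$ in $\R^d$ such that
\[
 \tfrac13\leq\|y_i\|\leq1.1,\qquad
 \|\hat y_i\pm\hat y_j\|\geq\tfrac14\quad(i\neq j).
\]
A norm $\|\cdot\|'$ is \emph{admissible} if $0.98\|x\|\leq\|x\|'\leq1.02\|x\|$ for all $x$.

\begin{lemma}\label{lem:patterns}
There is a family $\mathcal P$ of at most $K^{C_1d^2}$ patterns, depending only on $\|\cdot\|$ and $K$, with the following property. If $\|\cdot\|'$ is admissible and $G(\|\cdot\|')>2K$, then for some pattern in $\mathcal P$ the sequence $\|y_1\|',\ldots,\|y_m\|'$ has at least $K$ $(\eta/2)$-records.
\end{lemma}

\begin{proof}
Fix an $\eta/(10(d+1))$-net $\mathcal Z$ of the ball $\{\|x\|\leq2\}$ with respect to $\|\cdot\|$. By the usual volume argument, we may assume that
\[
 \#\mathcal Z\leq(1+40(d+1)K)^d\leq K^{3d}.
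\]

Let $\|\cdot\|'$ be admissible and suppose that $g_N^{\|\cdot\|'}(\alpha,L)>2K$. Put $\Lambda=\Lambda(L,\alpha)$ and $n_0=\lfloor N/2\rfloor$, and define $D_j$ using $\|\cdot\|'$. After rescaling $L$ and $\alpha$, we may assume that $D_{n_0}=1$. There is no point $(q,0)\in\Lambda$ with $0<q\leq n_0$, since otherwise $D_j$ would be constant for $j\geq n_0$. Consequently,
\begin{equation}\label{eq:empty}
 (q,v)\in\Lambda\setminus\{0\},\quad|q|\leq n_0
 \qquad\Longrightarrow\qquad\|v\|'\geq1.
\end{equation}
Two integers in the window differ by at most $n_0$. Hence
\begin{equation}\label{eq:separated}
 \|v-v'\|'\geq1
\end{equation}
whenever $(q,v)$ and $(q',v')$ are distinct points of $\Lambda$ with $q,q'$ in the window.

By Lemma~\ref{lem:drops}, the window contains at least $2K$ drops. For each of them, say $q$, choose $(q,v)\in\Lambda$ with $\|v\|'=D_q<1$. By \eqref{eq:separated}, at most one of these points has $\|v\|'<1/2$. Discard it if it exists, and let $W$ be the set of the remaining points. Then $\#W\geq2K-1$.

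\smallskip
\emph{Coordinates.}
Let $r\leq d+1$ be the dimension of the linear span of $W$. Choose $w_i=(q_i,v_i)\in W$, $1\leq i\leq r$, spanning a parallelepiped of maximal $r$-dimensional volume. By Cramer's rule, every point of $W$ is a combination of the $w_i$ with coefficients in $[-1,1]$. For $c\in\R^r$ write
\[
 \sum_{i=1}^rc_iw_i=(q(c),v(c)),
\]
and put
\[
 \Gamma=\{c\in\R^r:(q(c),v(c))\in\Lambda\},\qquad S=\Gamma\cap[-1,1]^r.
\]
The set $\Gamma$ is a lattice containing $\Z^r$. If $\max_i|c_i|\leq1/(2r)$, then $|q(c)|\leq(N-1)/2\leq n_0$ and $\|v(c)\|'<1$. By \eqref{eq:empty}, no nonzero point of $\Gamma$ has this property. The cubes of side $1/(2r)$ centred at the points of $\Gamma$ are therefore disjoint, and
\begin{equation}\label{eq:index}
 [\Gamma:\Z^r]\leq(2r)^r,\qquad \#S\leq(4r+1)^r.
\end{equation}

\smallskip
\emph{Discrete data.}
Choose $\tilde v_i\in\mathcal Z$ with $\|\tilde v_i-v_i\|\leq\eta/(10(d+1))$, and set $y(c)=\sum_ic_i\tilde v_i$. Then
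\begin{equation}\label{eq:approx}
 \|y(c)-v(c)\|\leq\eta/10\qquad(c\in S).
\end{equation}
Order $S$ by increasing $q(c)$, breaking ties lexicographically. The points $c$ for which $q(c)$ lies in the window form an interval $S_0$ in this order. The \emph{data} of our configuration are $r$, the lattice $\Gamma$, the vectors $\tilde v_i$, the order on $S$, and the interval $S_0$.

We count the data that arise as $\|\cdot\|'$, $L$, $\alpha$ and $N$ vary. The dual of $\Gamma$ is a sublattice of $\Z^r$ of index at most $B=(2r)^r$. Its Hermite normal form has at most $B^r$ possible diagonals, and for each diagonal there are at most $B^r$ choices of the other entries. So there are at most $B^{2r}$ lattices $\Gamma$. There are at most $K^{3dr}$ choices of the $\tilde v_i$.

Given $\Gamma$, the order is determined by the signs of the numbers $q(c)-q(c')$ with $c,c'\in S$. These are at most $(\#S)^2$ linear forms in $(q_1,\ldots,q_r)$. An arrangement of $h$ hyperplanes in $\R^r$ has at most $(2h+1)^r$ faces, so there are at most $(2(\#S)^2+1)^r$ orders. Finally, there are at most $(\#S)^2$ intervals. By \eqref{eq:index} and $K\geq d$, the total number of data is at most $K^{Cd^2}$.

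\smallskip
\emph{Patterns.}
Given data that arise, list in order the vectors $y(c)$ with $c\in S_0$ and $1/3\leq\|y(c)\|\leq1.1$. The list depends only on the data. By \eqref{eq:separated}, \eqref{eq:approx} and admissibility, two different entries $y,y'$ satisfy $\|y-y'\|\geq0.95$. If $\rho=\|y'\|\leq\|y\|$, then
\[
 0.95\leq\bigl\|(\|y\|-\rho)\hat y+\rho(\hat y-\hat y')\bigr\|
 \leq1.1-\rho+\rho\|\hat y-\hat y'\|.
\]
Since $\rho\geq1/3$, this gives $\|\hat y-\hat y'\|\geq1/2$.

It follows that for each entry $y$ there is at most one entry $y'$ with $\|\hat y+\hat y'\|<1/4$. We can thus split the list into two subsequences, neither of which contains such a pair. Both subsequences are patterns. Fix one splitting for each list, and let $\mathcal P$ consist of all patterns obtained in this way. Then $\#\mathcal P\leq K^{C_1d^2}$.

\smallskip
\emph{Records.}
Return to our configuration. Each point of $W$ equals $(q(c),v(c))$ for some $c\in S_0$, and $1/2\leq\|v(c)\|'<1$. By \eqref{eq:approx}, the vector $y(c)$ belongs to the list. Let $y(c')$ be an earlier entry. Then $0<q(c')\leq q(c)$, and $v(c')\neq0$ because $\|y(c')\|\geq1/3$. Hence
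\[
 \|v(c')\|'\geq D_{q(c)}=\|v(c)\|'.
\]
Using \eqref{eq:approx} again, we get $\|y(c)\|'\leq\|y(c')\|'+\eta/2$. So every point of $W$ gives an $(\eta/2)$-record of the list, and also of the subsequence that contains it. One of the two subsequences contains at least $K$ of these entries.
\end{proof}

\subsection{The random norm}

We now prove Proposition~\ref{prop:general}. Let $J$ be the least integer with $2^J\geq2\cdot10^4b^2\log K$. Since $b\leq K$, we have $J\leq C\log K$. Take $T$, $R$, $\Omega$ and $F_T$ from Lemma~\ref{lem:convex}, and define
\[
 \|x\|_T=\|x\|+\eps F_T(x),\qquad \sigma=\frac{\eps}{4JR}.
\]
On $\Omega$ this function is a norm, and $\|x\|\leq\|x\|_T\leq(1+\eps)\|x\|$.

Fix a pattern $y_1,\ldots,y_m$ and put $\theta_i=y_i/|y_i|$. For every $T$,
\[
 \|y_i\|_T=\|y_i\|+\frac\eps2|y_i|+\ip T{z_i},
 \qquad\text{where}\qquad
 z_i=\sigma|y_i|\sum_{k\in\mathcal K}\frac{\theta_i^{\otimes k}}k.
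\]
We construct the vectors $h_i$ required by Lemma~\ref{lem:record}.

The triangle inequality gives $\|\hat x-\hat x'\|\leq2\|x-x'\|/\|x\|$ for nonzero $x,x'$. Also $\|\theta_i\|\geq1/(3|y_i|)$. Thus, for $j\neq i$,
\[
 \frac14\leq\|\hat y_i\pm\hat y_j\|\leq6b\,|y_i|\,|\theta_i\pm\theta_j|,
\]
and therefore
\begin{equation}\label{eq:angle}
 |\ip{\theta_i}{\theta_j}|\leq1-\frac1{1152\,b^2|y_i|^2}.
\end{equation}
Let $k_i$ be the least power of two with $k_i\geq5000\,b^2|y_i|^2\log K$. Since $1/(3b)\leq|y_i|\leq1.1$, we have
\[
 2\leq k_i\leq10^4b^2|y_i|^2\log K\leq2^J,
\]
so $k_i\in\mathcal K$. By \eqref{eq:angle},
\begin{equation}\label{eq:crosstalk}
 |\ip{\theta_i}{\theta_j}|^{k_i}\leq K^{-4}\qquad(j\neq i).
\end{equation}
Set
\[
 h_i=\frac{k_i}{\sigma|y_i|}\,\theta_i^{\otimes k_i},
 \qquad\text{so that}\qquad
 \ip{h_i}{z_j}=\frac{|y_j|}{|y_i|}\ip{\theta_i}{\theta_j}^{k_i}.
\]
Then $\ip{h_i}{z_i}=1$. For $j\neq i$, the bound $|y_j|/|y_i|\leq4b\leq K$ and \eqref{eq:crosstalk} give $|\ip{h_i}{z_j}|\leq K^{-3}$. Moreover, for a suitable $C_2\geq1$,
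\[
 R|h_i|=\frac{4JR^2k_i}{\eps|y_i|}\leq H,
 \qquad\text{where}\qquad H=C_2\eps^{-1}db^2\log^3K.
\]
In particular $|h_i|\leq H$, and $|\ip T{h_i}|\leq H$ on $\Omega$. For $j\neq i$, the product $\ip{h_i}{h_j}$ vanishes if $k_i\neq k_j$, and otherwise has absolute value at most $H^2K^{-4}$ by \eqref{eq:crosstalk}. This verifies \eqref{eq:dual}.

Take $C_*=\max\{64e^{20}C_2,\ C_1+1\}$. Then $1\leq H\leq H_*<K$. On $\Omega$ we also have $0\leq\|y_i\|_T\leq2$. By Lemma~\ref{lem:record}, the probability that $\Omega$ occurs and the sequence $(\|y_i\|_T)$ has at least $K$ $\eta$-records is at most $(H_*/K)^K$. By \eqref{eq:condition}, the sum of these probabilities over all patterns in $\mathcal P$ is at most
\[
 K^{C_1d^2}(H_*/K)^K\leq K^{(C_1-C_*)d^2}<\frac12\leq\Prob(\Omega).
\]
Hence there is a point $T\in\Omega$ for which every pattern in $\mathcal P$ has fewer than $K$ $\eta$-records. Put $\|\cdot\|_*=\|\cdot\|_T$.

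Let $\|\cdot\|'$ satisfy \eqref{eq:nbhd}. It is admissible, because $\eps+1/(10K)\leq0.02$. On the entries of any pattern, $\|\cdot\|'$ and $\|\cdot\|_*$ differ by at most $0.11\eta$. So an $(\eta/2)$-record for $\|\cdot\|'$ is an $\eta$-record for $\|\cdot\|_*$. Lemma~\ref{lem:patterns} now gives $G(\|\cdot\|')\leq2K$, which proves Proposition~\ref{prop:general}.

\subsection{Choice of the parameters}

For Theorem~\ref{thm:main}, apply the proposition to the Euclidean norm with
\[
 b=1,\qquad \eps=\frac1{100\sqrt d},\qquad K=Ad^2,
\]
where $A\geq8C_*$ is a sufficiently large absolute integer. Then
\[
 H_*=100C_*d^{3/2}\log^3K\leq100C_*K^{3/4}\log^3K\leq K^{7/8}.
\]
Thus $K\log(K/H_*)\geq\frac18K\log K\geq C_*d^2\log K$, which is \eqref{eq:condition}. The bound $G\leq2Ad^2$ holds throughout the neighbourhood \eqref{eq:nbhd}.

For Theorem~\ref{thm:near}, note that $G$ is unchanged by a linear change of variables. By John's theorem we may assume that $|x|\leq\|x\|\leq\sqrt d\,|x|$. Apply the proposition with $b=\sqrt d$, with $\eps/100$ in place of $\eps$, and with
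\[
 K=\lceil A\eps^{-1}d^2\log^3(d/\eps)\rceil.
\]
For $A\geq3$ we have $\log K\leq C\log A\cdot\log(d/\eps)$. If $A$ is a sufficiently large absolute constant, it follows that $H_*\leq K/e$ and $C_*d^2\log K\leq K$. Again \eqref{eq:condition} holds. This completes the proof of both theorems.

\section{Proof of Theorem~\ref{thm:sharp}}

All our examples come from the following lemma. We write $\lambda_1(M)$ for the least norm of a nonzero vector of a lattice $M$.

\begin{lemma}\label{lem:coset}
Let $M\subset\R^d$ be a full-rank lattice, and let $x_1,\ldots,x_m$ be points of a coset $t+M$ with
\[
 \lambda_1(M)>\|x_1\|>\cdots>\|x_m\|>0.
\]
Suppose that every other point of $t+M$ is longer than $x_1$, and that $\psi(x_1)<\cdots<\psi(x_m)$ for some nonzero linear functional $\psi$. Then $G(\|\cdot\|)\geq m+1$.
\end{lemma}

\begin{proof}
After perturbing and rescaling $\psi$, we may assume that $\psi(M)=\Z$. For a large integer $Q$, put $Q'=Q-\psi(t)$ and
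\[
 \Lambda=\{(nQ+\psi(\ell),\,nt+\ell):n\in\Z,\ \ell\in M\}.
\]
Since $Q'\neq0$, this is a full-rank lattice in $\R^{d+1}$. The set of its first coordinates is $\Z$. Hence $\Lambda=\Lambda(L,\alpha)$, where $L=\{v:(0,v)\in\Lambda\}$ and $\alpha$ is any vector with $(1,\alpha)\in\Lambda$.

Take $N=\lfloor3Q'/2\rfloor$, and consider a point $(q,v)\in\Lambda$ with $0\leq q\leq N-1$ and $0<\|v\|\leq\|x_1\|$. We have $q=nQ'+\psi(v)$, where $\psi(v)$ is bounded independently of $Q$. For large $Q$ this forces $n\in\{0,1\}$. The case $n=0$ is excluded by $\lambda_1(M)>\|x_1\|$. So the points in question are exactly $(Q'+\psi(x_i),x_i)$, $1\leq i\leq m$. For large $Q$ their first coordinates lie in the window, and each is a drop. Now apply Lemma~\ref{lem:drops}.
\end{proof}

For fixed $L$, $\alpha$ and $N$, each $\delta_{n,N}$ depends continuously on the norm. As observed in~\cite{MM}, distinct distances therefore stay distinct under small perturbations. This shows that every set of the form $\{G\geq m\}$ is open.

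To prove density, it suffices to approximate a strictly convex norm $\|\cdot\|$, because adding a small multiple of $|\cdot|$ makes any norm strictly convex. Swinnerton-Dyer~\cite{SD} proved that a lattice of least determinant among those with $\lambda_1\geq1$ has at least $d(d+1)$ vectors of norm one. Let $M_0$ be such a lattice, and let $U$ be the set of these vectors.

Each $u\in U$ is primitive. A uniformly random homomorphism $\chi:M_0\to\Z/3\Z$ therefore satisfies $\chi(u)=1$ with probability $1/3$. Choose $\chi$ so that
\[
 \{u\in U:\chi(u)=1\}=\{x_1,\ldots,x_m\},\qquad m\geq d(d+1)/3.
\]
Number these vectors so that some linear functional increases strictly along them. No two of them are opposite. Put $r(\pm x_i)=1/i$, and put $r(u)=2$ for $u\in U\cap\ker\chi$.

For $u\in U$, let $\varphi_u$ be a functional of dual norm one with $\varphi_u(u)=1$. By strict convexity, $|\varphi_u(u')|<1$ for $u'\in U\setminus\{\pm u\}$. For small $\tau>0$, define
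\[
 \|x\|'=\max\Bigl\{\|x\|,\ \max_{u\in U}\,(1+\tau r(u))|\varphi_u(x)|\Bigr\}.
\]
Then $\|x\|\leq\|x\|'\leq(1+2\tau)\|x\|$. If $\tau$ is small enough, then $\|u\|'=1+\tau r(u)$ for every $u\in U$, and all other nonzero vectors of $M_0$ have norm greater than $1+2\tau$. Lemma~\ref{lem:coset}, applied to $M=\ker\chi$ and the coset $\chi^{-1}(1)$, gives $G(\|\cdot\|')\geq m+1$. Letting $\tau\to0$ proves density.

Finally, let $\|\cdot\|$ be any norm. Put $E_d=\R^d$. For $j=d,\ldots,1$, let $u_j$ be a vector of greatest Euclidean length in $\{x\in E_j:\|x\|\leq1\}$, and let $E_{j-1}=E_j\cap u_j^\perp$. Then $\|u_j\|=1$, and $\|x\|\geq|x|/|u_j|$ on $E_j$.

Consider an integer combination $x=\sum_{i\leq j}c_iu_i$ with $c_j\neq0$. By orthogonality, $|x|>|u_j|$ unless $x=\pm u_j$. So the only nonzero vectors of norm at most one in $\sum_j\Z u_j$ are the vectors $\pm u_j$. For small $\tau>0$, the vectors $x_j=(1+\tau/j)u_j$ and their negatives are still shorter than all other nonzero vectors of $\sum_j\Z x_j$. Apply Lemma~\ref{lem:coset} with
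\[
 M=\Bigl\{\sum_jc_jx_j:\ c_j\in\Z,\ \sum_jc_j\equiv0\pmod3\Bigr\},
 \qquad t=x_1,\qquad\psi(x_j)=j.
\]
This gives $G\geq d+1$ and completes the proof.

\section{Proof of Theorem~\ref{thm:classical}}

\subsection{The maximum norm}

The bound $G(\ell_\infty^d)\leq2^d+1$ is \cite[Theorem~1]{HR}. It is stated there for unimodular lattices and extends to all lattices by scaling. For the reverse inequality, let $\mathbf1=(1,\ldots,1)$ and put
\[
 \omega(x)=\sum_{i=1}^d2^{-i-2}x_i,\qquad Ax=3x+\omega(x)\mathbf1.
\]
Since $|\omega(x)|\leq\|x\|_\infty/4$, we have $\|Ax\|_\infty\geq\frac{11}4\|x\|_\infty$. Thus $M=A\Z^d$ is a full-rank lattice with $\lambda_1(M)\geq11/4$.

Consider the coset $M-\mathbf1$. For $x\in\{0,1\}^d$, the coordinates of $Ax-\mathbf1$ are $2+\omega(x)$ where $x_i=1$, and $-1+\omega(x)$ where $x_i=0$. Hence
\[
 \|Ax-\mathbf1\|_\infty=
 \begin{cases}
 1,&x=0,\\
 2+\omega(x),&x\in\{0,1\}^d\setminus\{0\}.
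 \end{cases}
\]
These $2^d$ values are distinct, are less than $9/4$, and increase with $\omega(x)$.

Any other $x\in\Z^d$ either has $\|x\|_\infty\geq2$, or has $\|x\|_\infty=1$ and a coordinate equal to $-1$. Then $\|Ax-\mathbf1\|_\infty$ is at least $9/2$ in the first case and at least $15/4$ in the second. Lemma~\ref{lem:coset} with $\psi=-\omega\circ A^{-1}$ gives $G(\ell_\infty^d)\geq2^d+1$.

\begin{remark}
This example shows that the factor $\eps^{-1}$ in Theorem~\ref{thm:near} is needed. Carry out the construction in the first $j\leq d$ coordinates, and complete $M$ by long vectors in the remaining coordinates. The $2^j$ norms then differ by at least $2^{-j-2}$. If $2^j<1/(9\eps)$, the hypotheses of Lemma~\ref{lem:coset} remain true for every norm between $\|\cdot\|_\infty$ and $(1+\eps)\|\cdot\|_\infty$. Every such norm therefore has $G\geq\min\{2^d,1/(18\eps)\}$.
\end{remark}

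\subsection{The $\ell_p$-norms with $p<\infty$}

We use a variant of Craig's lattices \cite[Chapter~8]{CS}. The estimate for their minimum and the pigeonhole argument below are known; see Bennett and Peikert~\cite{BP}. Lattices of this kind were recently shown to have large kissing numbers~\cite{DNR,LK}.

Put $k=\lfloor\sqrt d/6\rfloor$. By Theorem~\ref{thm:sharp}, we may assume that $k\geq1$. Choose a prime $P$ with $d/2<P\leq d$, so that $P>18k^2$. Index the coordinates of $\Z^P$ by $a\in\mathbb F_P$, and set
\[
 M_0=\Bigl\{x\in\Z^P:\ \sum_ax_aa^j=0\text{ in }\mathbb F_P\text{ for }0\leq j<k\Bigr\},
\]
with the convention $0^0=1$.

Every nonzero $x\in M_0$ satisfies $\|x\|_p^p\geq\|x\|_1\geq2k$. Indeed, suppose that $\|x\|_1<2k$. The condition with $j=0$ then gives $\sum_ax_a=0$. The positive and negative parts of $x$ define two disjoint multisets in $\mathbb F_P$ of the same size $s<k$, whose first $s$ power sums agree. By Newton's identities the multisets coincide, so $x=0$.

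Let $h=2k-1$. The vectors in $\{0,1\}^P$ with $h$ ones lie in at most $P^{k-1}$ cosets of $M_0$. Some coset $t+M_0$ therefore contains at least
\[
 \binom Ph P^{1-k}\geq\frac{P^k}{h^h}\geq\left(\frac P{4k^2}\right)^k\geq4^k
\]
of them. Every $x$ in this coset has $\sum_ax_a\equiv h\pmod P$. Since $P>2h$,
\[
 \|x\|_p^p\geq\Bigl|\sum_ax_a\Bigr|\geq h.
\]
Let $X$ be the set of points of the coset with $\|x\|_p^p=h$. Then $\#X\geq4^k$. Each $x\in X$ has $\sum_ax_a=h$, and hence $|x_a|^p=x_a$ for every $a$.

Choose numbers $c_a$ close to $1$ and linearly independent over $\mathbb Q$, and let $A$ be the diagonal matrix with entries $c_a^{1/p}$. Then
\[
 \|Ax\|_p^p=\sum_ac_ax_a\qquad(x\in X).
\]
These values are distinct and are given by a linear function of $Ax$. Put $M=AM_0\oplus(P\Z)^{d-P}$. If the $c_a$ are close enough to $1$, the points of $AX$ are shorter than all other points of $At+M$ and than all nonzero vectors of $M$. Lemma~\ref{lem:coset}, with $\psi$ the negative of that linear function, gives $G(\ell_p^d)\geq4^k+1$. This completes the proof of Theorem~\ref{thm:classical}.

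\begin{thebibliography}{99}

\bibitem{ABS}
N. Alon, M. Buci\'c and L. Sauermann, Unit and distinct distances in typical norms, \emph{Geom. Funct. Anal.} 35 (2025).

\bibitem{BV}
R. Beier and B. V\"ocking, Random knapsack in expected polynomial time, \emph{J. Comput. System Sci.} 69 (2004), 306--329.

\bibitem{BP}
H. Bennett and C. Peikert, Hardness of the (approximate) shortest vector problem: a simple proof via Reed--Solomon codes, \emph{APPROX/RANDOM}, 2023.

\bibitem{BS}
I. Biringer and B. Schmidt, The three gap theorem and Riemannian geometry, \emph{Geom. Dedicata} 136 (2008), 175--190.

\bibitem{Chevallier}
N. Chevallier, Distances dans la suite des multiples d'un point du tore \`a deux dimensions, \emph{Acta Arith.} 74 (1996), 47--59.

\bibitem{CS}
J. H. Conway and N. J. A. Sloane, \emph{Sphere Packings, Lattices and Groups}, 3rd ed., Springer, 1999.

\bibitem{Damerow}
V. Damerow, F. Meyer auf der Heide, H. R\"acke, C. Scheideler and C. Sohler, Smoothed motion complexity, \emph{ESA}, 2003.

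\bibitem{Dettmann}
C. P. Dettmann, Kronecker sequences with many distances, \emph{Exp. Math.}, doi:10.1080/10586458.2024.2340742.

\bibitem{DNR}
L. Ducas, J. Nowakowski and A. Robertson, On the kissing number of Craig's lattice and spherical list decoding, arXiv:2611.22441.

\bibitem{Gruber}
P. M. Gruber, Typical convex bodies have surprisingly few neighbours in densest lattice packings, \emph{Studia Sci. Math. Hungar.} 21 (1986), 163--173.

\bibitem{HM}
A. Haynes and J. Marklof, A five distance theorem for Kronecker sequences, \emph{Int. Math. Res. Not.} (2022), no.~24, 19747--19789.

\bibitem{HR}
A. Haynes and J. J. Ramirez, Higher-dimensional gap theorems for the maximum metric, \emph{Int. J. Number Theory} 17 (2021), 1665--1670.

\bibitem{LK}
T. Laarhoven and S. D. Kominers, A lattice family with kissing numbers $\tau(\mathcal L_n)\geq e^{2\sqrt n}$, arXiv:2609.13608.

\bibitem{Lagarias}
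J. C. Lagarias, Best simultaneous Diophantine approximations. I. Growth rates of best approximation denominators, \emph{Trans. Amer. Math. Soc.} 272 (1982), 545--554.

\bibitem{MM}
N. A. Mironov and O. R. Musin, The five distance theorem for an arbitrary norm, arXiv:2608.12405.

\bibitem{MO}
A. Moitra and R. O'Donnell, Pareto optimal solutions for smoothed analysts, arXiv:1011.2249.

\bibitem{Shulga}
N. Shulga, Nine-distance theorem and growth of best-approximation denominators, arXiv:2608.01443.

\bibitem{Shutov}
A. Shutov, Best Diophantine approximations and multidimensional three distance theorem, \emph{Combinatorics and Number Theory} 13 (2024).

\bibitem{SD}
H. P. F. Swinnerton-Dyer, Extremal lattices of convex bodies, \emph{Proc. Cambridge Philos. Soc.} 49 (1953), 161--162.

\bibitem{Vershynin}
R. Vershynin, \emph{High-Dimensional Probability}, Cambridge University Press, 2018.

\bibitem{Zorin}
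E. Zorin, Kronecker sequences beyond the torus: nearest-neighbour distances and best returns, arXiv:2609.13027.

\end{thebibliography}

\end{document}
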